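\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prank}{P-rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\geps}{\mathcal G(\varepsilon)}

\begin{document}

\title[Small torsion in Fuchs' problem]
{A short proof of the small torsion case of Fuchs' problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

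\begin{abstract}
Fuchs' problem asks which abelian groups are unit groups of rings. For a finite group $T$ that is small in a suitable sense, Del Corso and Stefanello found the ranks $r$ such that $T\times\Z^r$ is the unit group of a ring whose additive torsion is nilpotent.

We give a short, self-contained proof of their theorem. It needs neither braces nor the classification of the unit groups of torsion-free rings, and its deepest ingredient is Dirichlet's unit theorem.

In one subcase the original statement lacks a smallness hypothesis, and we show that it is false without it. Our argument gives the correct minimum rank on the whole class of groups originally considered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Earlier work on groups of units}
Dirichlet's theorem describes the units of the ring of integers of a number field. In \cite[Problem 72]{Fuc60}, Fuchs proposed to start from the group and look for the ring.

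\begin{problem*}[Fuchs]
Which groups are isomorphic to the unit group of a commutative ring?
\end{problem*}

The finite cyclic groups that occur were listed by Gilmer \cite{Gil63} for finite rings, and by Pearson and Schneider \cite{PS70} for all rings. Chebolu and Lockridge \cite{CL15} treated indecomposable abelian groups. For finitely generated groups, a splitting result of \cite{PS70} leaves two kinds of rings to consider: finite rings, and \emph{TN rings}, in which every element of finite additive order is nilpotent. Del Corso and Dvornicich \cite{DD18a,DD18b} studied the finite unit groups of both kinds.

Del Corso \cite[Theorem 5.1]{DC20} then proved that, for $T$ finite abelian of even order, $T\times\Z^r$ is the unit group of a torsion-free ring exactly when $r$ is at least an explicit number $g(T)$. The main theorem of Del Corso and Stefanello \cite[Theorem 6.9]{DS24} gives the corresponding threshold $r(T)$ for TN rings, for $T$ in a class $\geps$ recalled in Section~\ref{sec:main}. Their proof, the only one we know of, uses the classification in \cite{DC20} and several steps of its proof. It also uses a theorem on radical rings \cite[Theorem 3.5]{DS24}, which rests on the theory of module braces \cite{DC22}.

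\subsection{The contribution of this note}
We determine $r(T)$ for every $T\in\geps$ without assuming any of these results (Theorem~\ref{thm:main}). There are three simplifications.

First, the unwanted additive torsion is excluded by looking at a single minimal ideal (Lemma~\ref{lem:tn}). No comparison of additive and adjoint groups is needed for this. The comparison enters only at the end, to make one condition explicit, and it has a short direct proof (Theorem~\ref{thm:radical}).

Second, all the lower bounds come from one inequality for Euler's function and its exceptional case (Lemma~\ref{lem:count}). This replaces the appeal to the torsion-free classification.

Third, all the rings we need are obtained by adjoining an identity to a direct product of non-unital algebras. The unit group of such a ring is a direct product by construction, so there are no units of generated orders and no annihilators to compute (Proposition~\ref{prop:upper}).

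The statement also needs a correction. The introduction of \cite{DS24} announces the theorem for groups with small Sylow subgroups, and in that form it is true. The formal statement allows some Sylow subgroups to be large, and its case C2 can then fail (Example~\ref{ex:counter}). Theorem~\ref{thm:main} proves the formula of \cite{DS24} for every group for which it is true, and gives the right value for the others. All references to \cite{DS24} are to the arXiv text of June 2024; we have not seen a later version.

Much of the framework is inherited. Passing to the ring generated by the torsion units, embedding in a product of cyclotomic fields and estimating ranks by Euler's function all come from \cite{DC20}. The plan of finding a larger cyclotomic ring inside a ring of exceptionally small unit rank is that of \cite[Proposition 6.2]{DS24}, and the argument on idempotents appears in \cite[Remark 5.4]{DS24}. Square-zero ideals are used to prescribe units in \cite[Proposition 4.3]{DD18a} and \cite[Proposition 6.3]{DS24}. Additive and adjoint orders are compared by the binomial theorem in \cite{FCC12,DD18a}.

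Section~\ref{sec:prel} fixes notation and lists the standard facts we use. Section~\ref{sec:radical} treats radical rings, and Section~\ref{sec:tools} contains two lemmas for the lower bound. In Section~\ref{sec:main} we bound the rank, construct the rings and deduce the theorem.

\section{Notation and standard facts}\label{sec:prel}

Rings are commutative and have an identity. Algebras are commutative and associative, but need not have an identity. We write $A^*$ for the unit group of $A$, $C_n$ for the cyclic group of order $n$, $\zeta_n$ for $e^{2\pi i/n}$, and $\Phi_n$ for the $n$th cyclotomic polynomial. Prime powers are greater than $1$. For a prime $q\nmid k$, the order of $q$ modulo $k$ is denoted by $\lambda(q,k)$.

The Sylow $q$-subgroup of a finite abelian group $T$ is $T_q$. For a finite abelian $q$-group $G$, the least number of generators is $\Prank G$. As in \cite{DS24}, $G$ is \emph{$\lambda$-small} if $\Prank G<\lambda(q-1)$, and is a \emph{$\lambda$-power} if $G\cong V^\lambda$ for some group $V$.

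\subsection{Adjoint groups}
The \emph{adjoint group} $J^\circ$ of an algebra $J$ consists of the elements that are invertible for the operation $x\circ y=x+y+xy$. If $J$ is an ideal of a ring $A$, then $x\mapsto1+x$ gives an isomorphism
\begin{equation}\label{eq:kernel}
J^\circ\cong\ker\bigl(A^*\to(A/J)^*\bigr).
\end{equation}
If $J$ is nilpotent, this kernel is all of $1+J$, and units and idempotents of $A/J$ lift to units and idempotents of $A$.

If $J$ is an algebra over a ring $S$, then $S\oplus J$ is a ring with product $(a,x)(b,y)=(ab,ay+bx+xy)$, a construction going back to Dorroh \cite{Dor32}. Its projection onto $S$ has a ring section. Together with the definition of $\circ$, this gives
\begin{equation}\label{eq:split}
(S\oplus J)^*\cong S^*\times J^\circ,\qquad (J_1\times J_2)^\circ=J_1^\circ\times J_2^\circ.
\end{equation}

\subsection{Cyclotomic integers}
We use the following textbook facts; see \cite{FT93}. For even $n$, Dirichlet's theorem gives
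\[
\Z[\zeta_n]^*\cong C_n\times\Z^{\rho(n)},\qquad
\rho(2)=0,\quad \rho(n)=\frac{\phi(n)}2-1\ \text{ for } n>2.
\]
If $B$ is an order in a finite product of number fields, with maximal order $\OO$, then $B^*$ has finite index in $\OO^*$. Indeed, $c\OO\subseteq B$ for some integer $c\ge1$, and $B^*$ contains the kernel of $\OO^*\to(\OO/c\OO)^*$.

For coprime $m$ and $n$ we have $\Z[\zeta_{mn}]\cong\Z[X,Y]/(\Phi_m(X),\Phi_n(Y))$. If $n$ is a power of a prime $p$, then $\Phi_n(X)=\sum_{i=0}^{p-1}X^{in/p}$, and $(1-\zeta_n)^{\phi(n)}$ is associated to $p$ in $\Z[\zeta_n]$.

A prime $q\nmid k$ is unramified in $\Z[\zeta_k]$, and each prime ideal $\fq$ above it has residue degree $\lambda(q,k)$. Hence, as additive groups,
\begin{equation}\label{eq:quotient}
\Z[\zeta_k]/\fq^b\cong(C_{q^b})^{\lambda(q,k)}.
\end{equation}

\section{Small radical rings}\label{sec:radical}

A finite radical ring is nilpotent, so the next statement contains \cite[Theorem 3.5]{DS24}. That theorem is the case of an algebra over a principal ideal domain in which $q$ is prime.

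\begin{theorem}\label{thm:radical}
Let $q$ be a prime, and let $S$ be a ring in which every maximal ideal containing $q$ has index $q^\lambda$. Let $N$ be a nilpotent $S$-algebra whose additive group is a finite $q$-group. If either $N$ or $1+N$ is $\lambda$-small, then the two groups are isomorphic, and they are $\lambda$-powers.
\end{theorem}

\begin{proof}
We work with modules over $S\oplus N$. The nilpotent ideal $N$ kills every simple module. So a subquotient of $N$ of length $l$ has order $q^{\lambda l}$ and is killed by $N^l$.

Let $M=\{x\in N: qx=0\}$. Suppose that $M$ has a submodule $I$ of length $q-1$. For $x\in I$ we have $x^q\in N^{q-1}I=0$, so $(1+x)^q=1$. Then both $I$ and $1+I$ are elementary abelian of order $q^{\lambda(q-1)}$, against the hypothesis. Thus $M$ has length at most $q-2$. So does $N/qN$, which has the same order, and therefore $N^{q-1}\subseteq qN$.

Given $x\in N$, we can now write $x^q=qxz$ with $z\in N$. The binomial theorem gives $(1+x)^q=1+qxu$ with $u\in1+N$, and by induction
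\[
(1+x)^{q^i}=1+q^ixu_i,\qquad u_i\in1+N.
\]
So the order of $1+x$ equals the additive order of $x$. A finite abelian group is determined by its number of elements of each order, whence $1+N\cong N$.

Finally, the number of cyclic factors of $N$ of order greater than $q^i$ is $\dim_{\F_q}q^iN/q^{i+1}N$. This is a multiple of $\lambda$ for every $i$, so $N$ is a $\lambda$-power.
\end{proof}

\begin{definition}
A finite abelian group is \emph{$k$-adjoint} if it is isomorphic to $1+N$ for some finite nilpotent $\Z[\zeta_k]$-algebra $N$.
\end{definition}

\begin{corollary}\label{cor:adjoint}
Let $H$ be a finite abelian group of order prime to $k$, and let $q$ range over the primes dividing $|H|$.
\begin{enumerate}
\item If every $H_q$ is a $\lambda(q,k)$-power, then $H$ is $k$-adjoint.
\item If $H$ is $k$-adjoint, then every $H_q$ that is $\lambda(q,k)$-small is a $\lambda(q,k)$-power.
\end{enumerate}
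\end{corollary}

\begin{proof}
For (1), take a direct sum of modules \eqref{eq:quotient} with additive group $H$, and give it the zero multiplication. For (2), if $H\cong1+N$, then $H_q\cong1+N_q$, and Theorem~\ref{thm:radical} applies to $N_q$.
\end{proof}

\begin{remark}
The result on finite rings \cite[Theorem 4.5]{DS24} also follows. Let $q$ be odd, and let $(A,\fm)$ be a finite local ring with residue field $\F_{q^\lambda}$. By coprimality of the orders, $A^*\cong\F_{q^\lambda}^*\times(1+\fm)$. If $1+\fm$ is $\lambda$-small, then Theorem~\ref{thm:radical} with $S=A$ shows that $1+\fm\cong V^\lambda$ with $V$ a $1$-small group.

Conversely, let $V=C_{q^{b_0}}\times\dots\times C_{q^{b_t}}$ be $1$-small, with $b_0$ the largest exponent, and let $\fq$ be a prime above $q$ in $R=\Z[\zeta_{q^\lambda-1}]$. As in \cite[Proposition 4.3]{DD18a}, take $A=R/\fq^{b_0+1}\oplus\prod_{i\ge1}R/\fq^{b_i}$, with zero multiplication on the second summand. Then $\fm\cong V^\lambda$, so $1+\fm\cong V^\lambda$ by Theorem~\ref{thm:radical}.
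\end{remark}

\section{TN rings: Two lemmas}\label{sec:tools}

From now on $m=2^\varepsilon$, with $\varepsilon\ge1$.

\begin{lemma}\label{lem:tn}
Let $A$ be a TN ring that is finitely generated as a $\Z$-module. Let $N$ be its torsion ideal and $T$ the torsion subgroup of $A^*$. Suppose that $T$ is finite and that $T_2=\langle\zeta\rangle$ has order $m$.
\begin{enumerate}
\item We have $\Phi_m(\zeta)=\zeta^{m/2}+1=0$.
\item The only idempotents of $A/N$ are $0$ and $1$.
\item If an odd prime $p$ divides $|N|$, then $\Prank T_p\ge\lambda(p,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $N$ is finite and nilpotent. In particular $1\notin N$, so $-1$ is the unique element of order $2$ in $A^*$. This gives (1).

Lift an idempotent of $A/N$ to an idempotent $e\in A$. Then $(1-2e)^2=1$, so $1-2e=\pm1$. Hence $e\in N$ or $1-e\in N$, which gives (2).

For (3), let $I$ be a minimal non-zero ideal of $A$ contained in $N_p$. As a module, $I$ is isomorphic to a finite field $A/\fm$ of characteristic $p$. By (1), $\zeta$ has order $m$ in this field, so its degree over $\F_p$ is at least $\lambda(p,m)$. Since $I\subseteq N\subseteq\fm$, we have $I^2=0$. Thus $I$ is isomorphic to the subgroup $1+I$ of $T_p$.
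\end{proof}

For a group $P\cong C_{n_1}\times\dots\times C_{n_s}$, where the $n_i$ are odd prime powers and $s\ge0$, put
\[
w(P)=\sum_{i=1}^s\rho(mn_i).
\]

\begin{lemma}\label{lem:count}
Let $m\ge4$, let $d_1,\dots,d_t$ be odd positive integers, and let $P$ be a subgroup of $D=\prod_jC_{d_j}$. If
\[
\sum_{j=1}^t\rho(md_j)<w(P)+\rho(m),
\]
then $P=D$ and every $d_j$ is a prime power.
\end{lemma}

\begin{proof}
Put $h=m/4$, so that $\rho(md)=h\phi(d)-1$ for odd $d$. If $a,b>1$ are odd and coprime, then $(\phi(a)-1)(\phi(b)-1)\ge3$, and so
\[
\rho(mab)-\rho(ma)-\rho(mb)\ge2h+1>\rho(m).
\]
By induction, $\rho(md)\ge w(C_d)+\rho(m)$ whenever $d$ has at least two distinct prime factors. The same inequality is trivial for $d=1$, while $\rho(md)=w(C_d)$ for a prime power $d$. Hence $\sum_j\rho(md_j)-w(D)$ is non-negative, and is at least $\rho(m)$ unless every $d_j$ is a prime power.

The elementary divisors of $P$ are obtained from those of $D$ by lowering or deleting some of them, and each such change decreases $w$ by at least $h$. Hence $w(D)-w(P)$ is non-negative, and is at least $\rho(m)$ unless $P=D$. Adding the two differences proves the lemma.
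\end{proof}

\section{The unit groups of TN rings}\label{sec:main}

The class $\geps$ of \cite{DS24} consists of the finite abelian groups
\[
T=C_m\times P\times H,
\]
where $|P|$ and $|H|$ are odd and coprime, and
\begin{itemize}
\item $\Prank P_p<\lambda(p,m)$ for every prime $p$ dividing $|P|$;
\item $H_q$ is a $\lambda(q,m)$-power for every prime $q$ dividing $|H|$.
\end{itemize}
Fix such a group. Write $P\cong\prod_{i=1}^sC_{n_i}$ with prime powers $n_1\le\dots\le n_s$, and let $s_0$ be the number of primes dividing $|P|$.

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $A$ be a TN ring with $A^*\cong T\times\Z^r$, and suppose that $r<w(P)+\rho(m)$. Then $r\ge w(P)$, $s_0=1$, and $H$ is $mn_1$-adjoint.
\end{prop}

\begin{proof}
If $m=2$, then $P$ is trivial and $w(P)+\rho(m)=0$. So $m\ge4$. Identify $T$ with the torsion subgroup of $A^*$. The subring generated by $T$ is TN, has the same torsion units, and has unit rank at most $r$. We may therefore assume that it equals $A$. By Lemma~\ref{lem:tn}(3), the torsion ideal $N$ then has order prime to $|P|$.

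The algebra $K=A\otimes\Q$ is a quotient of the group algebra $\Q T$. It is thus a product of fields, each generated by a cyclic image of $T$. By Lemma~\ref{lem:tn}(1), $T_2$ embeds in each of them, so
\[
K=\prod_{j=1}^t\Q(\zeta_{md_j})
\]
with $t\ge1$ and all $d_j$ odd. The ring $B=A/N$ is an order in $K$, and $B^*\cong A^*/(1+N)$, whence $r=\sum_j\rho(md_j)$.

The map $T\to K^*$ has kernel $1+N$. It is injective on $T_2\times P$, and it sends $P\times H$ into $D=\prod_j\langle\zeta_{d_j}\rangle$. By Lemma~\ref{lem:count}, every $d_j$ is a prime power and $P$ maps isomorphically onto $D$. In particular $r=w(P)$. Moreover $H$ maps trivially, as its order is prime to $|D|$, and so $H=1+N$.

Let $p$ be a prime dividing $|P|$. Let $e_p\in K$ be the non-zero idempotent whose $j$th coordinate is $1$ if $p\mid d_j$ and $0$ otherwise, and let $n$ be the least $d_j$ divisible by $p$. Since $P\to D$ is an isomorphism, there is $\beta\in P$ of order $n$ whose $j$th coordinate is $\zeta_n$ if $p\mid d_j$ and $1$ otherwise. Then
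\begin{equation}\label{eq:y}
y=\Phi_n(\beta)\in A\quad\text{has image}\quad p(1-e_p)\in B.
\end{equation}
So the class of $e_p$ in the additive group $K/B$ is killed by $p$. As $p$ varies, these classes have pairwise coprime orders, and their sum is zero because $\sum_pe_p=1$. Hence each $e_p$ lies in $B$, and $e_p=1$ by Lemma~\ref{lem:tn}(2). This shows that $s_0=1$ and $n=n_1$.

Now \eqref{eq:y} says that $y\in N$. As $y$ is the sum of the elements of a group of order $p$, we have $y^2=py$. So $p^iy=y^{i+1}=0$ for large $i$, and $y=0$ because $p\nmid|N|$. Thus $A$ contains roots of both $\Phi_m$ and $\Phi_{n_1}$, and is a $\Z[\zeta_{mn_1}]$-algebra. So is its ideal $N$, and $H=1+N$ is $mn_1$-adjoint.
\end{proof}

\subsection{Attaining the bound}

\begin{prop}\label{prop:upper}
The group $T\times\Z^r$ is the unit group of a TN ring in each of the following cases:
\begin{enumerate}
\item $r\ge w(P)+\rho(m)$;
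\item $r\ge w(P)$, $s_0=1$, and $H$ is $mn_1$-adjoint.
\end{enumerate}
\end{prop}

\begin{proof}
Put $S=\Z[\zeta_m]$ in case (1) and $S=\Z[\zeta_{mn_1}]$ in case (2). In either case $S\subseteq\Z[\zeta_{mn_i}]$ for every $i$. We use three kinds of $S$-algebras.

There is a finite nilpotent $S$-algebra $N$ with $N^\circ\cong H$. This holds by Corollary~\ref{cor:adjoint}(1) in case (1), and by hypothesis in case (2).

The ideal $J_i=(1-\zeta_{n_i})\Z[\zeta_{mn_i}]$ is proper and contains an odd prime. By \eqref{eq:kernel}, $J_i^\circ$ is a subgroup of finite index in $\Z[\zeta_{mn_i}]^*$ that contains $\zeta_{n_i}$ but not $-1$. Therefore $J_i^\circ\cong C_{n_i}\times\Z^{\rho(mn_i)}$.

Let $L=(X-1)S[X,X^{-1}]$. Since $S$ is a domain, the units of $S[X,X^{-1}]$ are the $uX^j$ with $u\in S^*$. By \eqref{eq:kernel}, $L^\circ\cong\langle X\rangle\cong\Z$.

Now take $l\ge0$ copies of $L$ and form
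\[
A=S\oplus\Bigl(N\times\prod_iJ_i\times L\times\dots\times L\Bigr),
\]
where $1\le i\le s$ in case (1) and $2\le i\le s$ in case (2). The torsion ideal of $A$ is $N$, so $A$ is TN. By \eqref{eq:split}, its unit group is $T\times\Z^{w(P)+\rho(m)+l}$ in case (1), and $T\times\Z^{w(P)+l}$ in case (2).
\end{proof}

\subsection{The main theorem}
In our notation, the constants in \cite[Theorem 6.9]{DS24} are, by definition,
\[
g(C_m)=\rho(m),\qquad
g(C_m\times P)=\begin{cases}w(P)&\text{if }s_0=1,\\ w(P)+\rho(m)&\text{if }s_0\ne1.\end{cases}
\]
The group $T$ is in \emph{case C2} if $s_0=1$ and, for some prime $q$ dividing $|H|$, the group $H_q$ is not a $\lambda(q,mn_1)$-power. Otherwise it is in \emph{case C1}.

\begin{theorem}\label{thm:main}
For $T\in\geps$, there is a TN ring with unit group $T\times\Z^r$ exactly when $r\ge r(T)$, where
\[
r(T)=\begin{cases}
w(P)&\text{if $s_0=1$ and $H$ is $mn_1$-adjoint},\\
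w(P)+\rho(m)&\text{otherwise}.
\end{cases}
\]
In particular, the following hold.
\begin{enumerate}
\item In case C1, $r(T)=g(C_m\times P)$.
\item In case C2, $r(T)=g(C_m\times P)+g(C_m)$, except when $\varepsilon\ge3$ and $H$ is $mn_1$-adjoint. In that event $r(T)=g(C_m\times P)$.
\item The exception does not occur if at least one of the groups $H_q$ that are not $\lambda(q,mn_1)$-powers is $\lambda(q,mn_1)$-small.
\end{enumerate}
\end{theorem}

\begin{proof}
The formula for $r(T)$ combines Propositions~\ref{prop:lower} and~\ref{prop:upper}. Part (1) follows from it and Corollary~\ref{cor:adjoint}(1). Part (2) follows from it because $\rho(m)=0$ for $\varepsilon\le2$. Part (3) is Corollary~\ref{cor:adjoint}(2).
\end{proof}

Since $\lambda(q,m)$ divides $\lambda(q,mn_1)$, a $\lambda(q,m)$-small group is also $\lambda(q,mn_1)$-small. So the formula of \cite{DS24} holds whenever the Sylow subgroups of $H$ are small in either sense. This covers all cyclic groups of even order, and we recover \cite[Theorem 6.10]{DS24}.

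\begin{corollary}
Let $n=mab$ with $a,b$ odd, where the primes dividing $b$ are congruent to $1$ modulo $m$ and those dividing $a$ are not. If $a$ is a prime power and every prime dividing $b$ is congruent to $1$ modulo $a$, then $r(C_n)=\rho(ma)$. Otherwise $r(C_n)=w(C_a)+\rho(m)$.
\end{corollary}

\begin{proof}
For odd $q$, a non-trivial cyclic $q$-group is $\lambda$-small for every $\lambda$, and is a $\lambda$-power only for $\lambda=1$. Apply Theorem~\ref{thm:main} with $P=C_a$ and $H=C_b$.
\end{proof}

We do not list the $k$-adjoint groups with large Sylow subgroups. However, the exception in Theorem~\ref{thm:main}(2) does occur. The algebra that shows this is a variant of \cite[Example 2]{DD18a}.

\begin{example}\label{ex:counter}
Let $q=17$, so that $\lambda(q,8)=1$ and $\lambda(q,24)=2$. Let $\fq$ be a prime above $q$ in $S=\Z[\zeta_{24}]$, and put $W=S/\fq^2$. Let $N$ be the ideal generated by $x$ in
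\[
W[x]/(x^q+qx,\ qx^2).
\]
Then $x^{q+1}=0$, and $N=Wx\oplus\bigoplus_{i=2}^{q-1}(W/qW)x^i$ has order $q^{2q}$. For $y=ax+a_2x^2+\dots\in N$ we have $qy^2=0$, so
\[
(1+y)^q=1+qax+a^qx^q=1+(a-a^q)qx.
\]
The map $a\mapsto a-a^q$ on $W/qW\cong\F_{q^2}$ takes exactly $q$ values. So the $q$th powers in $1+N$ form a group of order $q$, and $1+N\cong C_{q^2}\times(C_q)^{2q-2}$. By \eqref{eq:split}, the TN ring $S\oplus N$ has unit group $T\times\Z^3$, where
\[
T=C_8\times C_3\times C_{289}\times(C_{17})^{32}.
\]
As $\lambda(3,8)=2$, this group lies in $\mathcal G(3)$, with $P=C_3$. It is in case C2, because $T_{17}$ is not the square of a group. The formula printed in \cite[Theorem 6.9]{DS24} would therefore require rank at least $g(C_{24})+g(C_8)=3+1=4$.

The step of \cite{DS24} that fails is in the proof of Proposition 6.2 there. The property of being a $\lambda$-power is transferred from $N_q$ to $1+N_q$, although neither group is assumed to be small.
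\end{example}

\begin{thebibliography}{DD18b}

\bibitem[CL15]{CL15}
S.~K. Chebolu and K.~Lockridge, \emph{Fuchs' problem for indecomposable abelian groups}, J. Algebra \textbf{438} (2015), 325--336.

\bibitem[DC20]{DC20}
I.~Del Corso, \emph{Finitely generated abelian groups of units}, J. Lond. Math. Soc. (2) \textbf{101} (2020), 247--270; arXiv:1905.01862.

\bibitem[DC22]{DC22}
I.~Del Corso, \emph{Module braces: relations between the additive and the multiplicative groups}, arXiv:2208.01592.

\bibitem[DD18a]{DD18a}
I.~Del Corso and R.~Dvornicich, \emph{Finite groups of units of finite characteristic rings}, Ann. Mat. Pura Appl. (4) \textbf{197} (2018), 661--671; arXiv:1607.00965.

\bibitem[DD18b]{DD18b}
I.~Del Corso and R.~Dvornicich, \emph{On Fuchs' problem about the group of units of a ring}, Bull. Lond. Math. Soc. \textbf{50} (2018), 274--292.

\bibitem[DS24]{DS24}
I.~Del Corso and L.~Stefanello, \emph{On Fuchs' problem for finitely generated abelian groups: The small torsion case}, arXiv:2406.00381, June 2024.

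\bibitem[Dor32]{Dor32}
J.~L. Dorroh, \emph{Concerning adjunctions to algebras}, Bull. Amer. Math. Soc. \textbf{38} (1932), 85--88.

\bibitem[FCC12]{FCC12}
S.~C. Featherstonhaugh, A.~Caranti and L.~N. Childs, \emph{Abelian Hopf Galois structures on prime-power Galois field extensions}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3675--3684.

\bibitem[FT93]{FT93}
A.~Fr\"ohlich and M.~J. Taylor, \emph{Algebraic number theory}, Cambridge University Press, Cambridge, 1993.

\bibitem[Fuc60]{Fuc60}
L.~Fuchs, \emph{Abelian groups}, Pergamon, Oxford, 1960.

\bibitem[Gil63]{Gil63}
R.~W. Gilmer, \emph{Finite rings having a cyclic multiplicative group of units}, Amer. J. Math. \textbf{85} (1963), 447--452.

\bibitem[PS70]{PS70}
K.~R. Pearson and J.~E. Schneider, \emph{Rings with a cyclic group of units}, J. Algebra \textbf{16} (1970), 243--251.

\end{thebibliography}

\end{document}
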